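\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmtwo}{Theorem~\ref{thm:flex}}
\newtheorem*{thmthree}{Theorem~\ref{thm:tori}}

\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Ar}{\mathcal{A}}

\begin{document}
\title{Simple length spectra in every stratum of flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strata of flat metrics coming from quadratic differentials over which a set of simple closed curves is spectrally rigid exactly when it is dense in the space of projective measured foliations. Duchin, Leininger, and Rafi proved this criterion for the space of all flat metrics, and Fu proved it for strata with sufficiently many unmarked zeroes. We show that it holds for every stratum except that of flat tori with $n\geq 2$ marked points. There it is false: $3n$ simple closed curves determine the metric.
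\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a closed oriented surface of genus $g$ with $n$ marked points, where $3g+n-3\geq 2$. Duchin, Leininger, and Rafi \cite[Theorem~2]{DLR} proved that a set $\Sigma$ of simple closed curves is spectrally rigid over the space $\Flat(S)$ of unit area flat metrics if and only if $\Sigma$ is dense in $\PMF(S)$. Fu \cite[Theorem~1]{Fu} obtained the same criterion for a single stratum $\Flat(S,\alpha)$ under the hypothesis
\begin{equation}\label{eq:fu}
2k_0-2g+\varepsilon+1>0,
\end{equation}
where $k_0$ is the number of unmarked zeroes and $\varepsilon=\pm1$ is the holonomy. Definitions are recalled in Sections~\ref{sec:flat} and~\ref{sec:tracks}.

Inequality \eqref{eq:fu} says that the stratum has larger dimension than $\MF(S)$, and Fu's proof is a dimension count. The inequality fails whenever $k_0<g$, and also whenever all zeroes are marked. To our knowledge these strata have remained open. Later work treats other questions, such as rigidity of compact families of metrics \cite{Fu2} and metrics coming from higher order differentials \cite{Lo}. We remove the hypothesis and find a single exception, the \emph{torus stratum}, in which $g=1$ and $\alpha=(0,\dots,0;1)$.

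\begin{theorem}\label{thm:main}
Let $\Flat(S,\alpha)$ be any nonempty stratum other than the torus stratum. A set $\Sigma$ of simple closed curves is spectrally rigid over $\Flat(S,\alpha)$ if and only if $\overline{\Sigma}=\PMF(S)$. For the torus stratum this equivalence is false.
\end{theorem}

Dense sets are rigid by \cite{DLR}, so Theorem~\ref{thm:main} follows from the next two theorems. The \emph{type} of a stratum is the list of its nonzero orders, together with $\varepsilon$. We write $-1^p$ for $p$ poles, and we call the following eight types, all with $\varepsilon=-1$, \emph{sporadic}:
\[
(-1^4),\ \ (2,-1^2),\ \ (3,-1^3),\ \ (2,2),\ \ (5,-1),\ \ (3,2,-1),\ \ (8),\ \ (5,3).
\]

\begin{theorem}\label{thm:flex}
Let $\Flat(S,\alpha)$ be a nonempty stratum other than the torus stratum, and let $\Sigma$ be a set of simple closed curves with $\overline{\Sigma}\neq\PMF(S)$. Then two distinct metrics in $\Flat(S,\alpha)$ have the same $\Sigma$-length-spectrum. If the type of $\alpha$ is not sporadic, then $\Flat(S,\alpha)$ contains an arc of such metrics.
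\end{theorem}

In place of a dimension count we use one explicit flexible pentagon, which can be built into a surface of almost any type. The sporadic types appear at the two ends of its motion, where two cone points collide. For the seven sporadic types other than $(-1^4)$ we do not know whether arcs exist.

The torus stratum behaves like Teichm\"uller space, in that finitely many lengths suffice. The same is true of \emph{pillowcases}, the metrics of type $(-1^4)$, once the positions of the poles are specified.

\begin{theorem}\label{thm:tori}
Let $\mathcal G$ be the torus stratum, or the set of pillowcases with poles at four given marked points. There is a set of at most $3g+3n-3$ simple closed curves that is spectrally rigid over $\mathcal G$; more precisely, $3n$ curves suffice for tori and $3n-6$ for pillowcases. Moreover, every set of simple closed curves whose closure in $\PMF(S)$ has nonempty interior is spectrally rigid over $\mathcal G$.
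\end{theorem}

As in \cite{Fu}, a stratum records the orders at the marked points but not which point carries which order. This convention matters only for pillowcases. If the order at each marked point is prescribed, our proofs show that the density criterion holds precisely for the strata that have a zero, marked or not.

Several ingredients come from elsewhere. Using a train track and a pseudo-Anosov map to hide a deformation from $\Sigma$ is the strategy of \cite{DLR,Fu}. Our pentagon is a pseudo-triangle in the sense of the rigidity theory of frameworks \cite{RSS}. Borcea and Streinu \cite{BS} proved that a pointed pseudo-triangulation of a flat torus has just one degree of freedom and that its motion is expansive; this is a local counterpart of Theorem~\ref{thm:tori}. The proof of that theorem cuts triangles into three corners and a center, as in Thurston's stretch maps \cite{Th}, and compares the centers by Riemann maps, as in the fixed point index arguments for circle packings \cite{HS,Mi}.

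\medskip
\noindent\textbf{Outline of paper.} Sections~\ref{sec:flat} and~\ref{sec:tracks} collect what we need about flat geodesics and train tracks. In Section~\ref{sec:pent} we attach pentagons to a ribbon graph and show that flexing them does not change the lengths of an open set of curves. In Section~\ref{sec:strata} we find ribbon graphs for all types and prove Theorem~\ref{thm:flex}. Theorem~\ref{thm:tori} is proved in Section~\ref{sec:tori} by means of an area inequality for pairs of geodesic triangles.

\section{Flat Metrics and Geodesics}\label{sec:flat}

Let $P$ be the set of marked points and $\hat S=S\smallsetminus P$. A quadratic differential on $S$, with at most simple poles and with all poles in $P$, gives a Euclidean cone metric. Equivalently, the surface is glued from Euclidean polygons by maps $z\mapsto\pm z+c$. A point of order $d\geq-1$ has cone angle $(d+2)\pi$, and the orders add up to $4g-4$. We call a point a \emph{zero} if $d\geq1$ and a \emph{pole} if $d=-1$. The space $\Flat(S)$ consists of these metrics, scaled to area one and taken up to isotopy rel $P$.

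The symbol $\alpha$ lists the orders of the unmarked zeroes, the orders at the marked points, and a sign $\varepsilon$, which is $1$ if the holonomy is trivial and $-1$ otherwise. The stratum $\Flat(S,\alpha)$ is the set of metrics with these data. If $\varepsilon=1$, all orders are even. By Masur and Smillie \cite{MS}, there is no metric with $\varepsilon=-1$ whose list of nonzero orders is empty or is one of
\begin{equation}\label{eq:empty}
(1,-1),\qquad (4),\qquad (3,1).
\end{equation}

All closed curves are essential and nonperipheral in $\hat S$. The length $\ell(c,\rho)$ is the infimum of the $\rho$-lengths of curves homotopic to $c$ in $\hat S$. The \emph{$\Sigma$-length-spectrum} of $\rho$ is $(\ell(c,\rho))_{c\in\Sigma}$, and $\Sigma$ is \emph{spectrally rigid} over a set of metrics if this vector determines the metric within that set. We use two further results of \cite{DLR}: the set of all simple closed curves is spectrally rigid over $\Flat(S)$, and $\ell(\cdot,\rho)$ extends to a continuous homogeneous function on $\MF(S)$.

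The following facts about geodesics can be found in \cite[Section~2]{DLR}. The metric completion $\bar S$ of the universal cover of $\hat S$ is a $\mathrm{CAT}(0)$ space, in which the points over $P$ have infinite cone angle. A closed polygonal path realizes the length of its homotopy class if it satisfies the \emph{angle condition}. At an unmarked point this asks for an angle of at least $\pi$ on both sides. At a marked point it asks that the path turn around the point through an angle of at least $\pi$, as measured in $\bar S$. An arc $e$ with endpoints in $P$ has a unique geodesic representative, which is a uniform limit of arcs homotopic to $e$. We denote its length by $\ell(e,\rho)$. This geodesic may pass through other marked points.

\section{Train Tracks and Open Sets of Curves}\label{sec:tracks}

Our reference for train tracks is \cite{PH}. Switches may have any valence. A track is \emph{recurrent} if it has positive weights satisfying the switch conditions, and \emph{maximal} if its complementary regions are trigons and once-marked monogons. The positive weights on a maximal recurrent track form a cone of dimension $6g+2n-6$ that embeds in $\MF(S)$. Hence such a track carries every simple closed curve in some nonempty open subset of $\PMF(S)$.

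\begin{lemma}\label{lem:extend}
Let $\tau_0$ be a connected recurrent train track whose complementary regions are discs with at least three cusps and once-marked discs with at least one cusp. Suppose that one region is a trigon. Then $\tau_0$ can be enlarged to a maximal recurrent track by adding branches that run from cusp to cusp.
\end{lemma}

\begin{proof}
Add such branches until the track is maximal. The switch conditions of $\tau_0$ are linearly independent. Indeed, by connectedness the coefficients of a nontrivial relation would all have the same absolute value, and their signs would orient $\tau_0$. This is impossible along the boundary of a trigon. So if we give the new branches small positive weights, a small change in the positive weights of $\tau_0$ restores the switch conditions.
\end{proof}

\begin{lemma}\label{lem:move}
Let $V\subset\PMF(S)$ be open and nonempty, and suppose $\overline\Sigma\neq\PMF(S)$. Then there is a mapping class $h$, fixing each marked point, with $h(\Sigma)\subset V$.
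\end{lemma}

\begin{proof}
The pairs of fixed points of pseudo-Anosov classes are dense in $\PMF(S)\times\PMF(S)$. Choose a pseudo-Anosov class with attracting point in $V$ and repelling point outside $\overline\Sigma$, and take a suitable large power.
\end{proof}

\section{Flexible Pentagons}\label{sec:pent}

For $x,y\in(1,1.1]$, let $T=T(x,y)$ be the pentagon $ABCDE$ made of the triangles $ABC$, $ACD$, $ADE$ with
\[
|AB|=|AE|=2,\qquad |BC|=|CD|=|DE|=1,\qquad |AC|=x,\qquad |AD|=y;
\]
see Figure~\ref{fig:pent}. We call $CD$ the \emph{base}. The law of cosines gives $\angle ACB>140^\circ$ and $\angle ACD>55^\circ$, and likewise at $D$. Thus the angles of $T$ at $C$ and $D$ exceed $\pi$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2]
\coordinate (A) at (0,0);
\coordinate (B) at (-1.39,-1.44);
\coordinate (C) at (-0.5,-0.98);
\coordinate (D) at (0.5,-0.98);
\coordinate (E) at (1.39,-1.44);
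\draw[thick] (A) -- node[above left]{$2$} (B) -- node[below]{$1$} (C) -- node[below]{$1$} (D) -- node[below]{$1$} (E) -- node[above right]{$2$} (A);
\draw[dashed] (A) -- node[right]{$x$} (C);
\draw[dashed] (A) -- node[left]{$y$} (D);
\node[above] at (A) {$A$};
\node[left] at (B) {$B$};
\node[below] at (C) {$C$};
\node[below] at (D) {$D$};
\node[right] at (E) {$E$};
\end{tikzpicture}
\caption{The pentagon $T(x,y)$.}
\label{fig:pent}
\end{figure}

The area $F(x,y)$ of $T$ is symmetric in $x$ and $y$ and extends continuously to $[1,1.1]^2$. It is strictly increasing in each variable, because in all three triangles the angles opposite $AC$ and $AD$ are acute. Therefore
\[
J=\{(x,y)\in[1,1.1]^2 : F(x,y)=F(1.1,1)\}
\]
is an arc from $(1.1,1)$ to $(1,1.1)$, and $x,y>1$ on its interior.

We attach pentagons to ribbon graphs, which are allowed to be disconnected but have no isolated vertices. A \emph{face} of a ribbon graph is a boundary circle of its thickening. A \emph{sector} is the gap between two consecutive half-edges at a vertex; each sector lies on one face. A \emph{diagram} is a ribbon graph $\Gamma$ with positive edge lengths that has one or two faces, each of length $1$, together with one \emph{chosen sector} on each face. It determines a closed oriented surface $X(x,y)$ as follows.

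\smallskip
\noindent\textit{One face.} Take one copy of $T$ and fold each of $AB$, $BC$, $DE$, $EA$ at its midpoint, creating four poles. Glue the base isometrically along the face, beginning and ending at the chosen sector.

\smallskip
\noindent\textit{Two faces.} Take $T$ and its image $T'$ under a half-turn. Glue each of $AB$, $BC$, $DE$, $EA$ to the corresponding side of $T'$ by a translation. Glue the two bases isometrically along the two faces, each beginning and ending at the chosen sector.

\smallskip
The gluings are made compatibly with orientations, so they all have the form $z\mapsto\pm z+c$. The holonomy is trivial exactly when there are two faces and every edge of $\Gamma$ borders both of them.

The sides other than the bases become four edges of $X(x,y)$, which we call \emph{legs}. Following the gluings, we see that each chosen sector is filled by five corners, copies of $C,B,A,E,D$ in this order, separated by one end of each leg. Their total angle is $3\pi$. Every other sector has angle $\pi$. So a vertex of $\Gamma$ with valence $\nu$ and $j$ chosen sectors has order
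\begin{equation}\label{eq:order}
\nu-2+2j .
\end{equation}
The \emph{type} of the diagram is the type of $X(x,y)$.

Let $G$ be the union of $\Gamma$ and the legs. As a metric graph, it does not depend on $(x,y)$. For marked points we take any set of vertices of $G$ that contains the poles. Since vertices of valence two can be inserted into $\Gamma$, this allows any number of marked points of order zero. Maps that are affine on the three triangles of $T$ identify all the $X(x,y)$ with one marked surface $S$. In this section we do not rescale them to area one.

\begin{prop}\label{prop:open}
There is a nonempty open set $V\subset\PMF(S)$ such that the length in $X(x,y)$ of each simple closed curve in $V$ is independent of $(x,y)$.
\end{prop}

\begin{proof}
We group the half-edges of $G$ into \emph{gates}. The four leg ends in a chosen sector form one gate, and every other half-edge is a gate by itself. The corner between two consecutive gates is a copy of $C$ or $D$, or else has angle $\pi$. So its angle is at least $\pi$ for all $(x,y)$. Only the poles have a single gate.

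We turn $G$ into a train track $\tau_0$ by the construction of Bestvina and Handel \cite{BH}. Each gate becomes a switch. A vertex with $r$ gates is replaced by a small polygon with $r$ cusps, whose sides join consecutive gates, and which contains the vertex if it is marked. The one exception is an unmarked vertex with two gates, which is replaced by a single short branch. The complementary regions of $\tau_0$ are the small polygons, and one trigon for each pentagon, with cusps at $A$, $B$, $E$.

Give weight $4$ to the edges of $\Gamma$ and weight $1$ to the legs, so that every gate has total weight $4$. Give weight $2$ to the sides of the small polygons and weight $4$ to the single short branches. These weights show that $\tau_0$ is recurrent. By Lemma~\ref{lem:extend}, we obtain a maximal recurrent track $\tau$ by adding short branches inside the small polygons. Let $V$ be a nonempty open set whose curves are carried by $\tau$.

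A curve carried by $\tau$ alternates between edges of $G$ and short branches, so it collapses to a closed edge path in $G$. At an unmarked vertex the path enters and leaves by different gates, and so has a corner between gates on each side. At a marked vertex it turns around the vertex through at least one corner between gates. Thus the path satisfies the angle condition for all $(x,y)$. The length of the curve is therefore the length of this path in the fixed metric graph $G$.
\end{proof}

The triangle $ADE$, together with its copy in $T'$ if there are two faces, closes up to a flat cylinder of circumference $y$. Its core curve $c_E$ has length $y$. Hence the metrics $X(x,y)$ for $(x,y)$ in the interior of $J$ are pairwise distinct, and they all have the same area. At the two ends of $J$, either this cylinder or its counterpart at $B$ collapses.

\begin{prop}\label{prop:ends}
Suppose that the diagram has $\varepsilon=-1$ and that one of the following holds.
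\begin{enumerate}
\item[(a)] There are two faces, the chosen sectors are at distinct vertices $u$ and $v$, and $v$ is unmarked.
\item[(b)] There is one face, and the chosen sector is at an unmarked vertex $u$.
\end{enumerate}
Then the family $X(x,y)$ extends to both endpoints of $J$. The two resulting metrics on $S$ are distinct, have the same area, have $\varepsilon=-1$, and give the same length to each simple closed curve in $V$. In both of them, $u$ has merged with $v$ in case \textup{(a)}, and with one of the four poles on the legs in case \textup{(b)}. The order of the merged point is the sum of the two orders, and the other orders are unchanged.
\end{prop}

\begin{proof}
By symmetry it is enough to describe the endpoint $(1.1,1)$. Let $M$ be the midpoint of $AE$. Then $|AM|=|ME|=1$ and $|DM|^2=(y^2-1)/2$, which tends to $0$. In case (a), the segment $DM$ and its copy in $T'$ form an arc $\sigma$ joining $u$ and $v$. In case (b), $\sigma=DM$ joins $u$ to the pole $M$.

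Collapse $\sigma$ to a point. Collapse the triangles $ADM$ and $EDM$, and their copies, affinely onto a unit segment. Map the triangles $ABC$ and $ACD$, and their copies, affinely onto their limits. This defines a map from $X(x,y)$ onto a surface $X_0$ glued from the limit triangles by maps $z\mapsto \pm z+c$. Each fiber is a point or an arc and contains at most one marked point. So $X_0$ is again $S$, and the map identifies the two up to isotopy.

Only the cone angles at the ends of $\sigma$ change, so by Gauss--Bonnet their orders add. The holonomy stays nontrivial. In case (a) some edge of $\Gamma$ still has both sides on one face, and in case (b) there are still poles.

We claim that the length of every closed curve converges to its length in $X_0$. We have $|ED|=|EM|$ and $|AD|^2-|AM|^2=2|DM|^2$, so the distances from $A$ and $E$ to the line $DM$ tend to $1$. Hence the Lipschitz constant of the collapsing map tends to $1$, which gives one inequality. For the other, take a polygonal curve in $X_0$ that avoids the vertices and is transverse to the edges. It pulls back to $X(x,y)$ once we insert an arc of length $O(|DM|)$ at each of its finitely many crossings with the collapsed segment. The lengths of these pullbacks converge to the length of the curve, and the claim follows.

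The statement about $V$ now follows from Proposition~\ref{prop:open}. The two limits are distinct because $c_E$ has length $1$ in one and $1.1$ in the other.
\end{proof}

\section{Isospectral Metrics in a Stratum}\label{sec:strata}

It remains to find enough diagrams. We use the familiar method of splitting the vertices of a ribbon graph; compare \cite{Zo}.

\begin{lemma}\label{lem:split}
Suppose that the type of a diagram has a zero of order $d$. Then the following are also types of diagrams, with the same $\varepsilon$.
\begin{enumerate}
\item The type obtained by replacing $d$ with $d_1,d_2\geq1$, where $d_1+d_2=d$, provided that $d_1$ and $d_2$ are even if $\varepsilon=1$.
\item If $\varepsilon=-1$, the type obtained by replacing $d$ with $d+1,-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the zero be the vertex $w$, with valence $\nu$ and $j$ chosen sectors. For (2), attach a pendant edge at $w$. If this divides a chosen sector, keep one half as the chosen sector.

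For (1), assume $d_1\leq d_2$. Move $i\geq0$ consecutive half-edges from $w$ to a new vertex $w_1$, and join $w_1$ to $w$ by a new edge. This does not change the number of faces. A sector at an end of the moved interval is divided between $w_1$ and $w$, and if it was chosen we may choose either part. By \eqref{eq:order}, the following choices give $w_1$ order $d_1$, and hence give $w$ order $d_2$.

If $j=0$, then $\nu=d+2$, and we take $i=d_1+1$. If $j=1$, then $\nu=d$. We take the $i=d_1-1$ half-edges following the chosen sector, and give that sector to $w_1$. (When $i=0$, the vertex $w_1$ is the tip of a pendant edge placed in the sector.) If $j=2$, then $\nu=d-2$, and the two chosen sectors divide the half-edges into two intervals. The longer one has at least $d/2-1\geq d_1-1$ elements. We move its first $i=d_1-1$ elements, give the chosen sector preceding them to $w_1$, and leave the other chosen sector at $w$.

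Finally we adjust the edge lengths. With one face we only rescale. Suppose there are two faces and $\varepsilon=-1$. Since the faces had equal length, each of them runs along both sides of some edge. This remains true after the move, and lengthening one of these two edges makes the faces equal again. If $\varepsilon=1$, the sectors at $w$ alternate between the two faces and $i$ is odd. So the new edge borders both faces, and they still have equal length.
\end{proof}

Table~\ref{tab:diagrams} lists our starting diagrams with $\varepsilon=-1$. Each graph is given by the words read along its faces, with $[a,b]=aba^{-1}b^{-1}$. In each two-face graph, both faces run along both sides of some edge, so lengths can be chosen to make it a diagram. Every vertex of valence at least four lies on every face.

The fourth column locates the chosen sector of each face. Here $\mathsf L$ is a leaf on that face, $\mathsf R$ is a vertex of valence two inserted into an edge of that face, and $\mathsf V,\mathsf V'$ are distinct vertices of valence at least four. The types are computed from \eqref{eq:order}. The last column gives the type produced by Proposition~\ref{prop:ends}, where we need it.

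\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c|c|l|l}
$g$ & faces & valences & sectors & type & endpoints\\ \hline
$0$ & $aa^{-1}$ & $1,1$ & $\mathsf L$ & $(1,-1^5)$ & $(-1^4)$\\ \hline
$1$ & $[a,b]$ & $4$ & $\mathsf V$ & $(4,-1^4)$ & \\
 & $aa^{-1}$;\ $bb^{-1}$ & $1,1,1,1$ & $\mathsf L,\mathsf L$ & $(1,1,-1^2)$ & $(2,-1^2)$\\
 & & & $\mathsf R,\mathsf L$ & $(2,1,-1^3)$ & $(3,-1^3)$\\ \hline
$2$ & $caa^{-1}$;\ $c^{-1}bb^{-1}$ & $4,1,1$ & $\mathsf L,\mathsf L$ & $(2,1,1)$ & $(2,2)$\\
 & & & $\mathsf V,\mathsf L$ & $(4,1,-1)$ & $(5,-1)$\\
 & & & $\mathsf R,\mathsf L$ & $(2,2,1,-1)$ & $(3,2,-1)$\\
 & & & $\mathsf V,\mathsf V$ & $(6,-1^2)$ & \\ \hline
$3$ & $aca^{-1}d$;\ $bc^{-1}b^{-1}d^{-1}$ & $4,4$ & $\mathsf V,\mathsf V'$ & $(4,4)$ & $(8)$\\
 & & & $\mathsf V,\mathsf V$ & $(6,2)$ & \\
 & $c[a,b]$;\ $c^{-1}dd^{-1}$ & $7,1$ & $\mathsf V,\mathsf L$ & $(7,1)$ & \\
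 & & & $\mathsf R,\mathsf L$ & $(5,2,1)$ & $(5,3)$\\
 & & & $\mathsf V,\mathsf V$ & $(9,-1)$ & \\ \hline
$\geq4$ & $c[a,b]$;\ $c^{-1}\prod_{i=1}^{g-3}[a_i,b_i]$ & $4g-6$ & $\mathsf V,\mathsf V$ & $(4g-4)$ &
\end{tabular}
\medskip
\caption{Starting diagrams with nontrivial holonomy.}
\label{tab:diagrams}
\end{table}

\begin{prop}\label{prop:types}
The type of every nonempty stratum, other than the torus stratum and the strata of sporadic type, is the type of a diagram.
\end{prop}

\begin{proof}
Suppose $\varepsilon=1$, so that $g\geq2$. Put $N=2g-3$ and take the graph with faces $a_1\cdots a_N$ and $a_1^{-1}\cdots a_N^{-1}$. Since $N$ is odd, it has a single vertex, of valence $2N$. Its type is $(4g-4)$ with $\varepsilon=1$, and Lemma~\ref{lem:split}(1) gives all the other types with $\varepsilon=1$.

Now suppose $\varepsilon=-1$, and let $p$ be the number of poles. Starting from a row of Table~\ref{tab:diagrams}, we first add poles and then split zeroes, using Lemma~\ref{lem:split}. We also use the list \eqref{eq:empty} of empty strata.

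\smallskip
\noindent\textit{Genus $0$.} Every type with a zero comes from $(1,-1^5)$. This leaves $(-1^4)$.

\smallskip
\noindent\textit{Genus $1$.} Every type with at least two zeroes comes from $(1,1,-1^2)$. The types $(d,-1^d)$ with $d\geq4$ come from $(4,-1^4)$. This leaves $(2,-1^2)$ and $(3,-1^3)$.

\smallskip
\noindent\textit{Genus $2$.} Every type with $p\geq2$ comes from $(6,-1^2)$. Every type with $p=1$ and a simple zero comes from $(4,1,-1)$. The type $(1,1,1,1)$ comes from $(2,1,1)$. This leaves $(5,-1)$, $(3,2,-1)$, and $(2,2)$.

\smallskip
\noindent\textit{Genus $3$.} Every type with $p\geq1$ comes from $(9,-1)$. A type with $p=0$ and a zero of order $1$, $2$, or $4$ comes from $(7,1)$, $(6,2)$, or $(4,4)$, respectively. This leaves $(8)$ and $(5,3)$.

\smallskip
\noindent\textit{Genus at least $4$.} Every type comes from $(4g-4)$.
\end{proof}

\begin{thmtwo}
Let $\Flat(S,\alpha)$ be a nonempty stratum other than the torus stratum, and let $\Sigma$ be a set of simple closed curves with $\overline{\Sigma}\neq\PMF(S)$. Then two distinct metrics in $\Flat(S,\alpha)$ have the same $\Sigma$-length-spectrum. If the type of $\alpha$ is not sporadic, then $\Flat(S,\alpha)$ contains an arc of such metrics.
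\end{thmtwo}

\begin{proof}
Suppose the type is not sporadic, and take a diagram of that type from Proposition~\ref{prop:types}. Mark the poles, the zeroes that $\alpha$ requires to be marked, and the required number of points of order zero. The surfaces $X(x,y)$, for $(x,y)$ in the interior of $J$, have a common area. After rescaling they form an arc in $\Flat(S,\alpha)$. By Proposition~\ref{prop:open}, the curves in a nonempty open set $V$ have constant length along this arc.

If the type is sporadic, take the row of Table~\ref{tab:diagrams} that has it in the last column. In the two-face rows, leave $v$ unmarked, and mark $u$ exactly when $\alpha$ requires the merged zero to be marked. Mark the other points as before. In the row for $(-1^4)$ we have $n\geq5$. We leave $u$ unmarked, and mark the five poles and $n-5$ points of order zero. At each endpoint of $J$, one of the five poles becomes a marked point of order zero. In every case, Proposition~\ref{prop:ends} gives two distinct metrics in $\Flat(S,\alpha)$ that agree on the curves in a nonempty open set $V$.

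Finally, choose $h$ with $h(\Sigma)\subset V$ by Lemma~\ref{lem:move}, and pull the metrics back by $h$. They stay in the same stratum, and they now have the same $\Sigma$-length-spectrum.
\end{proof}

\section{Finite Rigid Sets for Tori and Pillowcases}\label{sec:tori}

Throughout this section, $\mathcal G$ is as in Theorem~\ref{thm:tori} and $\rho_1,\rho_2\in\mathcal G$. Let $\bar S_j$ be the completed universal cover for $\rho_j$. There are no cone points in $\hat S$, so we have a developing map $z_j:\bar S_j\to\mathbb C$. It is an orientation-preserving local isometry away from the points over $P$.

Let $\Delta$ be an \emph{ideal triangulation}, that is, a triangulation of $S$ by arcs whose vertex set is $P$. Let $t$ be a triangle in the lift of $\Delta$. Straightening its sides gives a geodesic triangle in $\bar S_j$, which has the following shape because $\bar S_j$ is $\mathrm{CAT}(0)$. The two sides leaving a vertex share an initial segment, possibly trivial, which we call a \emph{tail}. After the tails are removed, what remains is either a point or the boundary of a Euclidean polygon, the \emph{core}. The core has the same orientation as $t$ and has no point over $P$ in its interior. Its angles are at least $\pi$, except at its three corners. We write $t_j$ for the union of the sides and the core. This is a convex subset of $\bar S_j$.

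For a rectifiable closed curve $w$ in $\mathbb C$, let
\[
\Ar(w)=\tfrac12\operatorname{Im}\oint\overline w\,dw
\]
be the signed area it encloses. If $w$ extends to a Lipschitz map of a disc, then $\Ar(w)$ is the integral of the Jacobian of the extension.

\begin{lemma}\label{lem:area}
Suppose that corresponding sides of $t_1$ and $t_2$ have equal lengths. Match the sides by arclength, and let $w$ be the closed curve $z_1-z_2$ defined on $\partial t$. Then $\Ar(w)\geq0$. If $\Ar(w)=0$, the matching extends to an isometry $t_1\to t_2$.
\end{lemma}

\begin{proof}
We cut each triangle into three fans and a center, and show that each of the four parts contributes a nonnegative amount to $\Ar(w)$.

Label the vertices $p_1,p_2,p_3$ in both triangles. Choose $r_1,r_2,r_3\geq0$ so that the side $p_ip_k$ has length $r_i+r_k$, and let $m_{ik}$ be the point of that side at distance $r_i$ from $p_i$. The closed balls of radius $r_i$ about $p_i$ and radius $r_k$ about $p_k$ meet only in $m_{ik}$, by uniqueness of geodesics.

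If $t_j$ is a tripod, the three points $m_{ik}$ coincide, and we let $K_j$ be that point. Otherwise they lie on the three sides of the core. In that case the points of $t_j$ at distance $r_i$ from $p_i$ form an arc $\kappa_i$ that crosses the core and joins two of the points $m_{ik}$. The three arcs bound a closed Jordan domain $K_j$. The rest of $t_j$ consists of three \emph{fans}, where the $i$th fan is the union of the geodesics from $p_i$ to $\kappa_i$.

Let $g_j:\overline{\mathbb D}\to K_j$ be the Riemann map, extended to the closed disc, that sends three fixed boundary points to $m_{12},m_{23},m_{31}$. If $K_j$ is a point, let $g_j$ be constant. The function $f=z_1g_1-z_2g_2$ is holomorphic in $\mathbb D$ and continuous on $\overline{\mathbb D}$, and its boundary curve is rectifiable. Hence
\begin{equation}\label{eq:center}
\Ar(f|_{\partial\mathbb D})=\int_{\mathbb D}|f'|^2\geq0 .
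\end{equation}

Now fix $i$, and consider the arc of $\partial\mathbb D$ that corresponds to $\kappa_i$. Parametrize it by a variable $\xi$ in which both $g_1$ and $g_2$ are Lipschitz, increasing counterclockwise as seen from $p_i$. For $0\leq s\leq r_i$, let $\zeta_j(s,\xi)$ be the image under $z_j$ of the point at distance $s$ from $p_i$ on the geodesic to $g_j(\xi)$. By convexity of the $\mathrm{CAT}(0)$ metric, $\zeta_j$ is Lipschitz. The geodesics from $p_i$ are orthogonal to the circles about $p_i$, and they do not cross each other. So almost everywhere
\[
\partial_s\zeta_j=e^{\mathrm i\theta_j},\qquad \partial_\xi\zeta_j=\mathrm i\,a_je^{\mathrm i\theta_j}
\]
for some real $\theta_j$ and some $a_j\geq0$. The Jacobian of $\zeta_1-\zeta_2$ is therefore
\begin{equation}\label{eq:fan}
\operatorname{Im}\Big[\overline{\big(e^{\mathrm i\theta_1}-e^{\mathrm i\theta_2}\big)}\;\mathrm i\big(a_1e^{\mathrm i\theta_1}-a_2e^{\mathrm i\theta_2}\big)\Big]
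=(a_1+a_2)\big(1-\cos(\theta_1-\theta_2)\big)\geq0 .
\end{equation}

The boundary curves of the three maps $\zeta_1-\zeta_2$ and of $f$ add up to $w$, since the parts along the $\kappa_i$ cancel. Thus \eqref{eq:center} and \eqref{eq:fan} give $\Ar(w)\geq0$.

If $\Ar(w)=0$, then $f$ is constant. One possibility is that $K_1$ and $K_2$ are both points, and then $t_1$ and $t_2$ are tripods with legs $r_1,r_2,r_3$. Otherwise $g_2g_1^{-1}$ is an isometry $K_1\to K_2$ that respects the arcs $\kappa_i$. Each $\kappa_i$ is a chain of circular arcs centered at vertices of the core, and the radii of these arcs sweep out the part of the core in the $i$th fan. So the isometry extends to the cores. The tails then have equal lengths, because the numbers $r_i$ are the same for both triangles. The resulting isometry fixes each $p_i$, so it matches the sides by arclength.
\end{proof}

\begin{prop}\label{prop:arcs}
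If $\ell(e,\rho_1)=\ell(e,\rho_2)$ for every edge $e$ of one ideal triangulation $\Delta$, then $\rho_1=\rho_2$.
\end{prop}

\begin{proof}
We first show that $t_1$ and $t_2$ are isometric for every triangle $t$. For this step we may assume that $S$ is a torus. Indeed, two pillowcases with the same poles lift to flat tori of equal area on the double cover branched over the poles. If we mark all preimages of $P$, the spaces $\bar S_j$ do not change.

Let $h_j:H_1(S;\mathbb Z)\to\mathbb C$ be the period homomorphism of $z_j$. Write $h_2=\lambda h_1+\mu\overline{h_1}$ with $\lambda,\mu\in\mathbb C$. The two tori have the same area $A_0$, so $|\lambda|^2-|\mu|^2=1$. After composing $z_2$ with a rotation, we may assume that $\lambda$ is real and $\lambda\geq1$.

Matching edges by arclength defines $w=z_1-z_2$ on all the lifted edges of $\Delta$, and this map has periods $h_1-h_2=(1-\lambda)h_1-\mu\overline{h_1}$. Extend $w$ equivariantly over the triangles. By Stokes' theorem, the integral of its Jacobian over the torus is the signed area spanned by its periods. That is,
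\[
\sum_{t\in\Delta}\Ar(w|_{\partial t})=\big((1-\lambda)^2-|\mu|^2\big)A_0=(2-2\lambda)A_0\leq0 .
\]
By Lemma~\ref{lem:area} every term on the left is nonnegative. So every term is zero, and $t_1$ is isometric to $t_2$ for each $t$.

Next, suppose that $e'$ is obtained from an edge $e$ of $\Delta$ by a flip. Lift $e'$ to an arc with endpoints $p$ and $q$, and lift $e$ to the other diagonal of the same quadrilateral. Any arcs in these two homotopy classes intersect, and hence so do their geodesic representatives. Therefore
\[
\ell(e',\rho_j)=\min_{o\in e}\big(d_j(p,o)+d_j(o,q)\big),
\]
where $o$ ranges over the geodesic representative of $e$ and $d_j$ is the distance in $\bar S_j$. Each distance on the right is measured within a single triangle, so it does not depend on $j$. Thus the flipped triangulation also satisfies the hypothesis. Any two ideal triangulations are related by flips \cite{Ha}, so all of them satisfy it.

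Now take $\Delta$ to be a triangulation by saddle connections of $\rho_1$. The isometries $t_1\to t_2$ fit together to give an equivariant $1$-Lipschitz map $\bar S_1\to\bar S_2$. Hence $\ell(c,\rho_2)\leq\ell(c,\rho_1)$ for every closed curve $c$. By symmetry the lengths are equal, and $\rho_1=\rho_2$ by \cite[Theorem~1]{DLR}.
\end{proof}

\begin{thmthree}
Let $\mathcal G$ be the torus stratum, or the set of pillowcases with poles at four given marked points. There is a set of at most $3g+3n-3$ simple closed curves that is spectrally rigid over $\mathcal G$; more precisely, $3n$ curves suffice for tori and $3n-6$ for pillowcases. Moreover, every set of simple closed curves whose closure in $\PMF(S)$ has nonempty interior is spectrally rigid over $\mathcal G$.
\end{thmthree}

\begin{proof}
Let $e$ be a simple arc joining two distinct marked points, and let $c_e$ be the boundary of a regular neighborhood of $e$. The curve $c_e$ is represented by the path that follows the geodesic representative of $e$ forward and back, turning through the full cone angle at each end. This path satisfies the angle condition, so
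\[
\ell(c_e,\rho)=2\,\ell(e,\rho)\qquad\text{for all }\rho\in\mathcal G .
\]
For saddle connections this observation is used in \cite[Section~6]{Fu}.

For $n\geq3$, both the torus and the sphere have ideal triangulations without loops. When $n=3$, take the equilateral tiling of the plane modulo the translations preserving its three-coloring, or the double of a triangle. For larger $n$, subdivide triangles. These triangulations have $3n$ and $3n-6$ edges, respectively. By Proposition~\ref{prop:arcs}, the curves $c_e$ form a spectrally rigid set $\Sigma_0$.

The remaining case is the torus with $n=2$. Take two disjoint essential loops, one at each marked point. They cut the torus into two annuli, with core curves $c$ and $c'$. Adding two arcs across each annulus gives an ideal triangulation. We claim that each of the two loops $e$ satisfies
\[
\ell(e,\rho)=\max\{\ell(c,\rho),\ell(c',\rho)\}.
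\]
The curves $c$ and $c'$ are obtained by pushing $e$ off its base point to either side, so neither is longer than $e$. Lift the geodesic representative of $e$ to a segment $\tilde e$ from $p$ to $q$. There are deck transformations $\phi$ and $\phi'$ that represent $c$ and $c'$ and take $p$ to $q$. They differ by the deck transformation that rotates about $p$ through $2\pi$. So one of $\phi^{-1}\tilde e$ and $(\phi')^{-1}\tilde e$ makes an angle of at least $\pi$ with $\tilde e$ at $p$. The translates of $\tilde e$ then form an axis for $\phi$ or for $\phi'$, which proves the claim. Hence $c$, $c'$, and the four curves around the crossing arcs form a spectrally rigid set $\Sigma_0$ of six curves.

Finally, suppose that $\overline\Sigma$ contains a nonempty open set $V$. Two metrics with the same $\Sigma$-length-spectrum agree on all curves in $V$, by the continuity of length on $\MF(S)$. Lemma~\ref{lem:move} gives a mapping class $h$ that fixes each marked point and satisfies $h(\Sigma_0)\subset V$. Since $h$ preserves $\mathcal G$, the set $h(\Sigma_0)$ is spectrally rigid over $\mathcal G$, and so the two metrics are equal.
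\end{proof}

\end{document}
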